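\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{boroczky}{B\"or\"oczky's Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title{The Smallest Right-Angled Hyperbolic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} This article determines the right-angled hyperbolic polytope of smallest volume in every dimension $n\geq 4$ in which right-angled polytopes of finite volume exist, that is for $4\leq n\leq 8$.  It is unique, and it is the polytope $P^n$ dual to the Gosset polytope.  It is also shown that $P^n$ has fewer faces of each positive dimension than any other right-angled polytope of its dimension, and fewer cusps when $n\geq 5$.  The proof shows that any other right-angled polytope of dimension at least five has many more cusps than $P^n$, and that each cusp accounts for a definite amount of volume.  The same estimates bound the volume from below by a multiple of the number of facets.
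\end{abstract}

\maketitle

\section{Introduction}

Right-angled hyperbolic polytopes of finite volume are fundamental domains of reflection groups, and one of the main sources of explicit hyperbolic manifolds.  In dimension three they are classified by Andreev's Theorem.  Inoue \cite{Ino} used this classification to organize the volumes of the compact ones, and found the dodecahedron to be the smallest.  He pointed out that his methods could not reach higher dimensions, where Andreev's Theorem has no counterpart.  This article will identify the smallest right-angled polytope in every higher dimension.

Two special classes are already understood.  Compact right-angled polytopes exist only in dimensions $n\leq 4$, and Guo and Zheng \cite{GZ} have proved the minimality of the 120--cell among those of dimension four.  Right-angled polytopes all of whose vertices are ideal also exist only for $n\leq 4$ \cite{Kol26}, and Kolpakov \cite{Kol12} proved the minimality of the 24--cell among those of dimension four.

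In general a polytope has vertices of both kinds.  Improving bounds of Potyagailo and Vinberg \cite{PV} and of Dufour \cite{Duf}, Kolpakov \cite{Kol26} has shown that the dimension of a right-angled polytope of finite volume is at most eight.  In each of the remaining dimensions there is a highly symmetric example $P^n$ \cite{ALR} \cite{PV} \cite{ERT}, which will be called the {\it standard} polytope.  Vesnin and Egorov proved that $P^3$ has the smallest volume in dimension three (see \cite[Section 2.9]{Eg2}).  In dimension four the Gauss--Bonnet formula makes every volume a multiple of $\vol(P^4)$.  In dimensions five through eight the smallest volume appears not to have been known.  The question is not one about subgroups of a single lattice, since right-angled reflection groups in $\HH^5$ already fall into infinitely many commensurability classes \cite{Guo}.

The main result of this article is the following:

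\smallskip

\noindent{\bf Theorem \ref{smallest}.} {\sl Let $P$ be a right-angled polytope of finite volume in $\HH^n$, $4\leq n\leq 8$.  Then $\vol(P)\geq\vol(P^n)$, with equality only if $P$ is isometric to $P^n$.  Thus the smallest volumes in dimensions $4,5,6,7,8$ are
$$\frac{\pi^2}{12},\qquad \frac{7\zeta(3)}{8},\qquad \frac{\pi^3}{15},\qquad 8L(4),\qquad \frac{136\pi^4}{105},$$
where $L(s)=1-3^{-s}+5^{-s}-\cdots$.}

\smallskip

The standard polytopes are also the smallest in the combinatorial sense:

\smallskip

\noindent{\bf Theorem \ref{fewest}.} {\sl Let $P$ be a right-angled polytope of finite volume in $\HH^n$, $3\leq n\leq 8$, which is not isometric to $P^n$.  Then $P$ has strictly more faces of dimension $k$ than $P^n$ for every $k$ with $1\leq k\leq n-1$.  If $n\geq 5$, then $P$ also has strictly more cusps than $P^n$.}

\smallskip

In particular, in dimensions $5,6,7,8$ the least numbers of facets are $16$, $27$, $56$, $240$ and the least numbers of cusps are $10$, $27$, $126$, $2160$.  Potyagailo and Vinberg \cite{PV} proved that $P^n$ minimizes the total number of facets and cusps for $n=3,4$.  Lower bounds on the number of cusps in higher dimensions were given by Nonaka \cite{Non}, Alexandrov \cite{Ale} and Egorov \cite{Eg1}.  Theorem \ref{fewest} replaces these by the exact values.

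No classification is needed for the proof.  It will first be shown that a polytope whose facets are all standard is itself standard.  Any other polytope therefore contains a nonstandard face of every dimension from two up.  Such a face forces extra facets in the faces one dimension higher, and from dimension five on, extra facets force extra cusps.  The excess grows with the dimension.

Through dimension seven this counting is enough.  In dimension eight it will be supplemented by a geometric argument, which shows that the facet farthest from a given point is always standard, and that $183$ of the $240$ facets of $P^8$ can be found around it.

Next, disjoint horoballs of a definite size will be placed at all of the cusps at once.  By B\"or\"oczky's bound on the density of horoball packings, each cusp then accounts for a definite amount of volume.  This amount is somewhat less than the volume per cusp of $P^n$, but the excess of cusps makes up the difference.  The same estimates give a linear lower bound for volume in terms of the number of facets (Corollary \ref{linear}), of the kind Atkinson \cite{Atk} proved in dimension three.

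Several ingredients come from earlier work.  Counting the facets around a given facet, as in Lemma \ref{count}, is the method of \cite{PV} and \cite{Duf}, and averaging over two dimensional faces goes back to Nikulin \cite{Nik}.  Horoball packings were applied to volumes by Meyerhoff \cite{Mey}, Adams \cite{Ada} and Kellerhals \cite{Kel}.  The use of a farthest facet is in the spirit of Bogachev's method of the outermost edge \cite{Bog}.

It should be noted that the polytopes of second smallest volume are not determined here.  For $n\geq 5$ the natural candidate is the double of $P^n$ across a facet, but the estimates below are too weak to prove this.

\section{Definitions and Notations}

Let $\RR^{1,n}$ denote $\RR^{n+1}$ with the product $x\cdot y=x_0y_0-x_1y_1-\dots-x_ny_n$, and write $x^2=x\cdot x$.  A vector is {\it forward} if $x^2\geq 0$ and $x_0>0$, and {\it null} if $x^2=0$.  Two forward vectors have positive product unless they are proportional null vectors.  The space $\HH^n$ is the set of forward vectors with $x^2=1$, and its points at infinity are the forward null rays.

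If $c$ and $c'$ are nonproportional forward null vectors, then the product is negative definite on the orthogonal complement of the plane they span.  Projecting a vector $z$ to this plane gives
\begin{equation}\label{twocusps}
2(z\cdot c)(z\cdot c')\geq z^2\,(c\cdot c').
\end{equation}

A {\it polytope} $P\subset\HH^n$, $n\geq 2$, is an intersection of finitely many closed half-spaces which has nonempty interior and finite volume.  A {\it facet} is a face of dimension $n-1$.  Each facet has a {\it normal}, the vector $e$ with $e^2=-1$ such that $x\cdot e$ vanishes on the facet and is nonnegative on $P$.  For $x\in P$, the number $x\cdot e$ is the hyperbolic sine of the distance from $x$ to the hyperplane supporting the facet.  Let
$$\cone(P)=\{x\in\RR^{1,n} : x\cdot e\geq 0\text{ for every normal $e$ of $P$}\}.$$
Since the volume is finite, every nonzero vector of $\cone(P)$ is forward.  In the projective model the closure of $P$ is a compact convex polytope.  Its vertices in $\HH^n$ are the {\it finite vertices} of $P$, and its vertices at infinity are the {\it cusps}.  The cusps are the null rays of $\cone(P)$.

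The numbers of facets, cusps and finite vertices of $P$ are denoted $N(P)$, $C(P)$ and $V(P)$.  For $k\geq 1$, the number of faces of dimension $k$ is denoted $a_k(P)$.  The argument $P$ is dropped when no confusion can result.

Two facets are {\it adjacent} if they meet in $\HH^n$, and $P$ is {\it right-angled} if adjacent facets are orthogonal.  In particular a right-angled polygon may have cusps.  From now on, all polytopes are right-angled.

\section{Right-Angled Hyperbolic Polytopes}

The following basic properties can be found in \cite[Chapter 6]{AVS} and \cite{PV}.

\begin{enumerate}
\item[(R1)] If $e$ and $e'$ are the normals of distinct facets, then $e\cdot e'=0$ if the facets are adjacent and $e\cdot e'\geq 1$ if they are not.

\item[(R2)] A face of dimension $k$, other than a cusp, lies in exactly $n-k$ facets.  A small horosphere at a cusp meets $P$ in a rectangular box of dimension $n-1$.

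\item[(R3)] If $n\geq 3$, then a facet $F$ is itself a right-angled polytope, and its normals are the normals of the facets of $P$ adjacent to $F$.
\end{enumerate}

Two facets, or their normals, are {\it parallel} if $e\cdot e'=1$ and {\it ultraparallel} if $e\cdot e'>1$.  Opposite sides of the box at a cusp lie in parallel facets.  Conversely, if $e\cdot e'=1$, then $e+e'$ is a nonzero null vector which lies in $\cone(P)$ by (R1) and is orthogonal to $e$ and $e'$.  So parallel facets meet the box at the cusp $e+e'$ in opposite sides.

\begin{lemma}\label{nomore} If $P$ and $Q$ are polytopes in $\HH^n$ and every normal of $P$ is a normal of $Q$, then $Q=P$.
\end{lemma}

\begin{proof} Any further normal $e$ of $Q$ would lie in $\cone(P)$ by (R1).  This is impossible as $e^2=-1$.
\end{proof}

Let $F$ be a facet with normal $f$, where $n\geq 3$.  The orthogonal projection of a vector $x$ to $f^\perp$ is $\bar x=x+(x\cdot f)f$.  It has the same product as $x$ with each normal of $F$.  So if $e$ is the normal of a facet ultraparallel to $F$, then $\bar e$ lies in $\cone(F)$ and $\bar e^2=(e\cdot f)^2-1>0$.  The corresponding point of $F$ is the {\it foot} of that facet.  Let $U(F)$ denote the number of facets ultraparallel to $F$.

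\begin{lemma}\label{count} Let $F$ be a facet of a polytope $P$ of dimension $n\geq 3$.  Then:
\begin{enumerate}
\item $N(P)=1+N(F)+C(F)+U(F)$.

\item $N(P)+C(P)\geq 1+N(F)+2C(F)+V(F)$.

\item $2(n-1)\,C(P)=\sum_G C(G)$, where the sum is over all facets $G$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof} There are $N(F)$ facets adjacent to $F$, and there is exactly one facet parallel to $F$ for each cusp of $F$.  This proves (1).

At a finite vertex of $F$ there is one edge of $P$ not contained in $F$, and it is perpendicular to $F$.  Its other end is either a cusp not on $F$, or a finite vertex at which it is perpendicular to another facet.  In the latter case that facet is ultraparallel to $F$.  There is only one perpendicular to a hyperplane from a point at infinity, and two hyperplanes have at most one common perpendicular.  Therefore distinct vertices of $F$ give distinct cusps or facets, and $C(P)-C(F)+U(F)\geq V(F)$.  With (1), this proves (2).

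Statement (3) holds because each cusp lies in $2(n-1)$ facets.
\end{proof}

A polygon $Q$ has $V(Q)+C(Q)$ sides and area $\frac{\pi}{2}(V(Q)+2C(Q)-4)$.  Therefore
\begin{equation}\label{area}
N(Q)+C(Q)=V(Q)+2C(Q)\geq 5.
\end{equation}
Here are the consequences of summing this inequality over all two dimensional faces:

\begin{lemma}\label{euler} Let $P$ be a polytope of dimension $n$.
\begin{enumerate}
\item If $n=3$, then $V=2N-4-2C$ and $2C\geq 12-N$.

\item If $n=4$, then $2a_1=4V+8C$, $a_2=N+V+3C$ and $V\geq 5N-9C$.

\item If $n=5$, then $7C\geq 5N-10$.
\end{enumerate}
\end{lemma}

\begin{proof} By (R2), a finite vertex lies in $\binom nk$ faces of dimension $k$, and a cusp lies in $2^{n-k}\binom{n-1}{k-1}$ of them.

If $n=3$, then $2a_1=3V+4C$, and Euler's formula $V+C-a_1+N=2$ gives the first claim.  Summing (\ref{area}) gives $3V+8C\geq 5N$, which is the second.

If $n=4$, then $2a_1=4V+8C$, and Euler's formula $V+C-a_1+a_2-N=0$ gives $a_2$.  Summing (\ref{area}) gives $6V+24C\geq 5a_2$, which is the last claim.

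If $n=5$, then $2a_1=5V+16C$.  An edge lies in six faces of dimension three, and a two dimensional face lies in three.  So the sum of Euler's formulas for all three dimensional faces is
$$10V+24C-6a_1+3a_2=2a_3.$$
Eliminating $a_1$ and $a_3$ from Euler's formula $V+C-a_1+a_2-a_3+N=2$ gives
$$a_2=2V+10C+2N-4.$$
Summing (\ref{area}) gives $10V+64C\geq 5a_2$.  The terms in $V$ cancel, and what remains is $14C\geq 10N-20$.
\end{proof}

\section{The Standard Polytopes}

This section will describe the polytopes $P^n$ and give two ways to find them inside other polytopes.

Let $\ell,E_1,\dots,E_n$ be the usual basis of $\RR^{1,n}$, so that $\ell^2=1$ and $E_i^2=-1$.  Let
$$K_n=3\ell-E_1-\dots-E_n,\qquad K_n^2=9-n.$$
For $2\leq n\leq 8$, the polytope $P^n$ is the one whose normals are the integral vectors $e$ with $e^2=-1$ and $e\cdot K_n=1$.  (These are the classes of the exceptional curves on a del Pezzo surface.)  A polytope isometric to some $P^n$ is {\it standard}.

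The facts in this paragraph and in Table \ref{tab:standard} are known; see \cite{PV}, \cite{ERT} and \cite{IMM}.  Each $P^n$ is right-angled, and $P^2$ is the triangle with one right angle and two cusps.  The symmetries of $P^n$ are integral and fix $K_n$.  They act transitively on the cusps and, for $n\geq 3$, on the facets.  The facet with normal $E_n$ is $P^{n-1}$.  The cusps are given by the integral vectors $c$ with $c^2=0$ and $c\cdot K_n=2$, such as $\ell-E_1$.  These will be called {\it cusp vectors}.

The sum of two parallel normals is integral and null and has product $2$ with $K_n$.  So a cusp vector is the sum of each of the $n-1$ pairs of parallel normals at its cusp.  Since $(\ell-E_1)\cdot E_1=1$, every cusp vector has product $1$ with some normal.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|r|r|l|}
\hline
$n$&$N_n$&$C_n$&$\vol(P^n)$\\
\hline
2&3&2&$\pi/2=1.5707...$\\
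3&6&3&$L(2)=0.9159...$\\
4&10&5&$\pi^2/12=0.8224...$\\
5&16&10&$7\zeta(3)/8=1.0517...$\\
6&27&27&$\pi^3/15=2.0670...$\\
7&56&126&$8L(4)=7.9115...$\\
8&240&2160&$136\pi^4/105=126.16...$\\
\hline
\end{tabular}
\end{center}
\caption{The numbers $N_n=N(P^n)$ and $C_n=C(P^n)$, and the volumes, of the standard polytopes.}
\label{tab:standard}
\end{table}

\begin{lemma}\label{list} Let $n\geq 3$ and $f=E_n$.  The normals of $P^n$ are:
\begin{enumerate}
\item The vector $f$ and the normals of $P^{n-1}$.

\item The vectors $c-f$, where $c$ is a cusp vector of $P^{n-1}$.

\item If $n=7$, the vector $K_6-2f$.

\item If $n=8$, the vectors $K_7+e-2f$, where $e$ is a normal of $P^7$, and the vector $2K_7-3f$.
\end{enumerate}
\end{lemma}

\begin{proof} Each of these vectors has square $-1$ and product $1$ with $K_n=K_{n-1}-f$.  They are distinct, and by Table \ref{tab:standard} there are $N_n$ of them.
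\end{proof}

The cusp vectors of $P^{n-1}$ and the vector $K_{n-1}$ are determined by the normals of $P^{n-1}$.  So the lemma implies that a standard polytope of dimension at least three is determined by one of its facets together with the side of that facet on which it lies.

Call two cusp vectors {\it neighbors} if their product is $1$.

\begin{lemma}\label{connected} Any two cusp vectors of $P^n$ are joined by a chain of neighbors.
\end{lemma}

\begin{proof} The cusp vectors of $P^4$ are the four vectors $\ell-E_i$ and $2\ell-E_1-\dots-E_4$.  So for $n\leq 4$ any two distinct cusp vectors are neighbors.  For $n\geq 5$ the cusps of each facet are joined by induction, and adjacent facets have a cusp in common.
\end{proof}

Suppose that a polytope $P$ of dimension $n$, $3\leq n\leq 8$, has a standard facet $F$.  After an isometry, $F$ is the facet of $P^n$ with normal $f=E_n$, and $P$ and $P^n$ lie on the same side of it.  In this case $P$ is said to be {\it placed on} $F$.  By (R3), the vectors in Lemma \ref{list}(1) are then normals of $P$.  For each cusp vector $c$ of $F$, the facet of $P$ parallel to $F$ at this cusp has normal
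$$g_c=t_c\,c-f$$
for some $t_c>0$.  This is a normal of $P^n$ exactly when $t_c=1$.

\begin{lemma}\label{tlemma} Every $t_c$ is at least $1$.  If $c$ and $c'$ are neighbors, then $g_c\cdot g_{c'}=t_ct_{c'}-1$, and either $t_c=t_{c'}=1$ or $t_ct_{c'}\geq 2$.
\end{lemma}

\begin{proof} If $e$ is a normal of $F$ with $c\cdot e=1$, then $g_c\cdot e=t_c$.  The formula for $g_c\cdot g_{c'}$ is immediate.  Now apply (R1) to both products.
\end{proof}

\begin{theorem}\label{recognize} If $3\leq n\leq 8$ and every facet of a polytope $P\subset\HH^n$ is standard, then $P$ is standard.
\end{theorem}

\begin{proof} Place $P$ on a facet $F$.  Suppose first that $n=3$, and let $c$ and $c'$ be the cusp vectors of the triangle $F$.  The other facet containing the edge from $c$ to $c'$ is a standard triangle, and its normals are $f$, $g_c$ and $g_{c'}$.  Its right angle must be formed by the last two, as both are parallel to $f$.  So $t_c=t_{c'}=1$ by Lemma \ref{tlemma}, and $P=P^3$ by Lemma \ref{nomore}.

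Suppose then that $n\geq 4$.  Let $G$ be a facet of $P$ which is also a facet of $P^n$ with the same normal, and let $G'$ be a facet of $P$ adjacent to $G$.  By (R3), the normal of $G'$ is the normal of a facet $G''$ of $P^n$.  Both $G'$ and $G''$ are standard, have $G\cap G'$ as a facet, and lie on the same side of it.  Therefore $G'=G''$.  Every facet of $P$ is joined to $F$ by a chain of adjacent facets, so every normal of $P$ is a normal of $P^n$.  Lemma \ref{nomore} now gives $P=P^n$.
\end{proof}

\begin{corollary}\label{manyfacets} A nonstandard polytope of dimension $n$, $3\leq n\leq 8$, has at least $n-2$ nonstandard facets.
\end{corollary}

\begin{proof} By repeated use of Theorem \ref{recognize}, it has a nonstandard face of dimension two.  None of the $n-2$ facets containing this face is standard.
\end{proof}

When only one normal of $P^n$ is missing, a polytope splits in two, much as in the decomposition of \cite{Ino}:

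\begin{theorem}\label{split} Let $3\leq n\leq 8$, and let $G$ be a facet of $P^n$ with normal $g$.  Suppose that every normal of $P^n$ other than $g$ is a normal of a polytope $Q\subset\HH^n$, and that $g$ is not.  Then $Q$ is the union of $P^n$ and a right-angled polytope $Q'$, which meet in the common facet $G$.  The facets of $P^n$ and of $Q'$ which are adjacent to $G$ merge in pairs, and their remaining facets other than $G$ are facets of $Q$.  In particular,
$$N(Q)=N_n+N(Q')-N_{n-1}-2,\qquad C(Q)=C_n+C(Q')-C_{n-1}.$$
\end{theorem}

\begin{proof} Call a normal of $Q$ {\it old} if it is a normal of $P^n$, and {\it new} otherwise.  Let $e$ be a normal of $Q$ which is not a normal of $G$, and write
$$e=\bar e-(e\cdot g)g,\qquad \bar e\in g^\perp.$$
All normals of $G$ are old, so by (R1) the vector $\bar e$ lies in $\cone(G)$.  Note that $e\neq -g$, since $-g$ has negative product with the old normals parallel to $g$.  Therefore $\bar e$ is nonzero, so it is forward, and $\bar e^2=(e\cdot g)^2-1$ shows that $|e\cdot g|\geq 1$.

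If $e$ is old, then $e\cdot g\geq 1$, so $x\cdot e>0$ for all $x\in\HH^n$ with $x\cdot g\leq 0$.  If $e$ is new, then $e\cdot g<0$, since otherwise $e$ would lie in $\cone(P^n)$.  So $e\cdot g\leq -1$, and $x\cdot e>0$ for all $x\in\HH^n$ with $x\cdot g\geq 0$.

It follows that the part of $Q$ where $x\cdot g\geq 0$ is $P^n$.  Since $Q\neq P^n$, the part $Q'$ where $x\cdot g\leq 0$ has nonempty interior.  It has $G$ as a facet, and its normals are $-g$, the normals of $G$, and the new normals.  The product of any two of these is $0$ or at least $1$, so $Q'$ is right-angled.  This gives the description of the facets.  The cusps of $Q$ are those of $P^n$ and those of $Q'$, and the cusps common to both are those of $G$.
\end{proof}

\section{Counting Facets and Cusps}

This section will follow the effect of a nonstandard face from dimension three up to dimension seven.

\begin{theorem}\label{low} Let $P$ be a nonstandard polytope of dimension $n$.
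\begin{enumerate}
\item If $n=3$, then $N\geq 7$ and $N+C\geq 10$.

\item If $n=4$, then $N\geq 11$ and $N+C\geq 18$.

\item If $n=5$, then $N\geq 19$ and $C\geq 13$.

\item If $n=6$, then $N\geq 33$ and $C\geq 35$.

\item If $n=7$, then $N\geq 69$ and $C\geq 159$.
\end{enumerate}
\end{theorem}

\begin{proof} The dimensions are treated in order.  In each of them, let $F$ be a nonstandard facet, which exists by Theorem \ref{recognize}.
\smallskip

{\bf Dimension 3:} By Lemma \ref{count}(1) and (\ref{area}), $N\geq 6$.  Suppose that $N=6$.  Then equality holds in (\ref{area}) for every facet, so $3V+8C=30$.  By Lemma \ref{euler}(1), $V=8-2C$, and therefore $C=3$ and $V=2$.  Since $V(F)+2C(F)=5$ and $V(F)\leq 2$, the polygon $F$ has one right angle and two cusps.  This is a contradiction, as $F$ is nonstandard.  So $N\geq 7$.  Again by Lemma \ref{euler}(1), $N+C\geq 6+\frac N2>9$.
\smallskip

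{\bf Dimension 4:} By Lemma \ref{count}(1), $N\geq 1+10=11$.  By Lemma \ref{count}(2) and Lemma \ref{euler}(1),
$$N+C\geq 1+N(F)+2C(F)+V(F)=3N(F)-3\geq 18.$$

{\bf Dimension 5:} By Lemma \ref{count}(1), $N\geq 1+18=19$.  By Lemma \ref{euler}(3), $7C\geq 85$, so $C\geq 13$.
\smallskip

{\bf Dimension 6:} By Lemma \ref{count}(1), $N\geq 1+19+13=33$.  Every facet has at least $10$ cusps, and by Corollary \ref{manyfacets} at least four facets have at least $13$.  So Lemma \ref{count}(3) gives $10C\geq 10\cdot 33+4\cdot 3=342$, and $C\geq 35$.
\smallskip

{\bf Dimension 7:} By Lemma \ref{count}(1), $N\geq 1+33+35=69$.  Every facet has at least $27$ cusps, and at least five facets have at least $35$.  So $12C\geq 27\cdot 69+5\cdot 8=1903$, and $C\geq 159$.
\end{proof}

In dimension eight the same step would give only $N\geq 229$, which is less than $N_8$.  The reason is that it ignores ultraparallel facets, and each facet of $P^8$ has $57$ of these.

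\section{The Farthest Facet}

This section is devoted to dimension eight.  The idea is to pass from a polytope to the facet which is farthest from a given point, and to repeat this with the projected point.  At each step the point becomes closer to all of the facets, until only the standard triangle is small enough.

Call a vector $y$ a {\it gauge} for a polytope $Q$ of dimension $k$ if
$$y^2>8-k\qquad\text{and}\qquad 0<y\cdot e\leq 1\ \text{ for every normal $e$ of $Q$}.$$
Every polytope of dimension eight has a gauge, namely a small positive multiple of any interior point.

\begin{theorem}\label{gauge} Let $Q$ be a polytope of dimension $k$, $2\leq k\leq 8$, which has a gauge.
\begin{enumerate}
\item If $k\geq 3$, then $Q$ has a standard facet $F$ such that, when $Q$ is placed on $F$, every $t_c$ is equal to $1$.

\item If $k\leq 7$, then $Q$ is standard.
\end{enumerate}
\end{theorem}

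\begin{proof} The proof is by induction on $k$.  Let $y$ be a gauge.

Suppose that $k=2$.  Then $x=y/\sqrt{y^2}$ is an interior point of $Q$.  Its distance $r$ from the line supporting any side satisfies $\sinh^2r<\frac16$, so $\tanh^2r<\frac17$ and $\cosh^2r<\frac76$.  Since the angles of $Q$ are not obtuse, the perpendiculars from $x$ to these lines end on the sides.  They divide the full angle at $x$ into sectors, one for each finite vertex or cusp.  If two consecutive sides have normals $e,e'$ and distances $r,r'$, then the angle $\theta$ of the sector between them satisfies
$$\cos\theta=\tanh r\tanh r'-\frac{e\cdot e'}{\cosh r\cosh r'}.$$
At a finite vertex this gives $\cos\theta<\frac17$, so $\theta>81^\circ$.  At a cusp it gives $\cos\theta<-\frac57$, so $\theta>135^\circ$.  Therefore $81V+135C<360$.  The only solution which also satisfies (\ref{area}) is $V=1$, $C=2$.  So $Q$ is standard.

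Now suppose that $k\geq 3$, and let $m=k-1$.  After multiplying $y$ by a number which is at least $1$, there is a facet $F$ whose normal $f$ satisfies $y\cdot f=1$.  The projection $z=y+f$ of $y$ to $f^\perp$ has
$$z^2=y^2+1>8-m,$$
and it has the same products as $y$ with the normals of $F$.  So $z$ is a gauge for $F$, and $F$ is standard by induction.  Place $Q$ on $F$.  For each cusp vector $c$ of $F=P^m$, let $s_c=z\cdot c=y\cdot c>0$.  Since $t_cc=g_c+f$ is a sum of two normals of $Q$,
\begin{equation}\label{ts}
s_c\leq t_cs_c\leq 2.
\end{equation}

\begin{lemma}\label{large} Every $s_c$ is greater than $1$, and there is a pair of neighbors $c,c'$ with $s_cs_{c'}>2$.
\end{lemma}

\begin{proof} By (\ref{twocusps}), distinct cusp vectors satisfy
$$s_cs_{c'}>\tfrac12(8-m)(c\cdot c').$$
Call $c$ and $c'$ {\it partners} if $(8-m)(c\cdot c')\geq 4$, so that $s_cs_{c'}>2$.  If $m\leq 4$, then any two neighbors are partners.

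Suppose that $m\geq 5$.  For $i=1,2,3$ let $c_i=\ell-E_i$, and let
$$c_i'=K_5-c_i\quad\text{if $m=5,6$},\qquad c_i'=2K_7-c_i\quad\text{if $m=7$}.$$
These are cusp vectors of $P^m$.  The product $c_i\cdot c_i'$ is $2$ for $m=5,6$ and $4$ for $m=7$, so $c_i$ and $c_i'$ are partners.  Therefore $s$ is greater than $\sqrt2$ on at least one vector of each of the three pairs.  It follows that $s$ is greater than $\sqrt 2$ on two of the $c_i$ or on two of the $c_i'$.  Since $c_i\cdot c_j=c_i'\cdot c_j'=1$ for $i\neq j$, this gives the required neighbors.

In all cases some cusp vector has a partner, and so by symmetry every cusp vector $c$ has a partner $c'$.  Then $s_cs_{c'}>2$ and $s_{c'}\leq 2$ imply that $s_c>1$.
\end{proof}

By (\ref{ts}) and Lemma \ref{large}, every $t_c$ is less than $2$, and there are neighbors with $t_ct_{c'}<2$.  By Lemma \ref{tlemma}, these neighbors have $t_c=t_{c'}=1$.  The same lemma shows that a neighbor of a cusp vector with $t=1$ also has $t=1$, as it cannot have $t\geq 2$.  By Lemma \ref{connected}, every $t_c$ is equal to $1$.  This proves (1).

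If $k\leq 6$, then every normal of $P^k$ is now a normal of $Q$ by Lemma \ref{list}, and $Q=P^k$ by Lemma \ref{nomore}.

Suppose finally that $k=7$.  Then $55$ of the normals of $P^7$ are normals of $Q$, and it must be shown that the last one, $g=K_6-2f$, is as well.  Each cusp vector of $P^7$ is a sum of two parallel normals in six ways, at most one of which involves $g$.  So each is a cusp of $Q$, and its product with $y$ is at most $2$.  Let $c$ be a cusp vector of the facet $G$ of $P^7$ with normal $g$.  Then $c'=2K_7-c$ is a cusp vector with $c\cdot c'=4$.  Since $y^2>1$ and $y\cdot c'\leq 2$, inequality (\ref{twocusps}) gives $y\cdot c>1$.

The vector $c-g$ is the normal of a facet of $Q$ which contains the cusp $c$.  The facet parallel to it at this cusp has normal
$$g'=tc-(c-g)=g+(t-1)c$$
for some $t>0$.  As $tc$ is a sum of two normals of $Q$, its product with $y$ is at most $2$, so $t<2$.  Let $e$ be a normal of $G$ with $c\cdot e=1$.  Then $e$ is a normal of $Q$ different from $g'$, and $g'\cdot e=t-1<1$.  By (R1), $t=1$.  Therefore $g=g'$ is a normal of $Q$, and $Q=P^7$.  This concludes the proof of Theorem \ref{gauge}.
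\end{proof}

The next lemma recovers some of the ultraparallel facets.

\begin{lemma}\label{ultra} If $A$ is a facet of a polytope $P$ of dimension eight, then $U(A)$ is at least the number of standard facets of $A$.
\end{lemma}

\begin{proof} The foot of a facet ultraparallel to $A$ lies on at most seven facets of $A$.  Let each facet ultraparallel to $A$ divide a weight of $1$ equally among the facets of $A$ which contain its foot, if there are any.  It suffices to show that each standard facet $R$ of $A$ receives a total weight of at least $1$.

Let $B$ be the other facet of $P$ containing $R$.  A facet ultraparallel to $A$ has its foot on $R$ exactly when its normal is orthogonal to that of $B$.  By (R3), such facets correspond to the facets of $B$ ultraparallel to $R$.  By Lemma \ref{count}(1) applied to $B$, there are $N(B)-55$ of them.

If $B$ is standard, then there is one.  By Lemma \ref{list}(3) its foot is the center $K_6/\sqrt3$ of $R$, which lies on no other facet of $A$.  So $R$ receives weight $1$.  If $B$ is nonstandard, then there are at least $14$ by Theorem \ref{low}, and $R$ receives weight at least $2$.
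\end{proof}

\begin{theorem}\label{eight} A nonstandard polytope $P$ of dimension eight has $N\geq 365$ and $C\geq 3356$.
\end{theorem}

\begin{proof} By Theorem \ref{gauge}(1), any polytope of dimension eight can be placed so that the $183$ vectors in Lemma \ref{list}(1) and (2) are among its normals.  By Theorem \ref{low}, each of its facets has at least $126$ cusps.  So by Lemma \ref{count}(3), it has at least $183\cdot 126/14=1647$ cusps.

Place $P$ in this way.  There are two cases, according to which of the $56$ vectors $K_7+e-2f$ are normals of $P$.
\smallskip

{\bf Case A:} Suppose that all of them are.  As $P$ is nonstandard, Lemma \ref{nomore} shows that $2K_7-3f$ is not a normal of $P$.  So Theorem \ref{split} applies, and $P=P^8\cup Q'$.  The first paragraph applies to $Q'$, and gives
$$N(P)\geq 240+183-58=365,\qquad C(P)\geq 2160+1647-126=3681.$$

{\bf Case B:} Suppose that $g=K_7+e-2f$ is not a normal of $P$, for some normal $e$ of $P^7$.  Let $A$ be the facet of $P$ with normal $e$, and let $A_0$ be the facet of $P^8$ with normal $e$.  Note that $g\cdot e=0$ and $g\cdot f=2$.  So $g$ is a normal of $A_0$, and by Lemma \ref{list}(3) it is the only one ultraparallel to $f$.  The other $55$ normals of $A_0$ are therefore among the $183$, and they are normals of $A$.  By Theorem \ref{split}, $A=A_0\cup Q'$ for a polytope $Q'$ of dimension seven, and
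$$N(A)=N(Q')+27,\qquad C(A)=C(Q')+99.$$

The polytope $A_0$ contributes $56-1-27=28$ standard facets to $A$.  If $Q'$ is standard, then it contributes $28$ more, and Lemmas \ref{count}(1) and \ref{ultra} give
$$N(P)\geq 1+83+225+56=365.$$
If $Q'$ is nonstandard, then by Theorem \ref{low} the same lemmas give
$$N(P)\geq 1+96+258+28=383.$$

In either event $A$ has at least $126+99$ cusps.  Each of the $27$ merged facets of $A$ properly contains a copy of $P^6$, and so is nonstandard.  Each lies in one further facet of $P$.  These $27$ facets of $P$ are nonstandard, so each has at least $159=126+33$ cusps.  By Lemma \ref{count}(3),
$$14\,C(P)\geq 126\cdot 365+99+27\cdot 33=46980,$$
and therefore $C(P)\geq 3356$.
\end{proof}

\section{Horoballs and Volume}

This section will convert the count of cusps into an estimate of volume.  Throughout, $n\geq 3$ and $d=n-1$.

At a cusp of a polytope $P$, the sums of the $d$ pairs of parallel normals are positive multiples of one another.  Represent the cusp by the smallest of these sums, denoted $c$, and let
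$$B_c=\{x\in\HH^n : x\cdot c<1/\sqrt2\}.$$
This is an open horoball.

\begin{lemma}\label{horoballs} The horoballs $B_c$ and their images under the reflection group $\Gamma$ of $P$ are pairwise equal or disjoint.  Furthermore,
$$\vol(B_c\cap P)\geq\frac{1}{d\,2^{d/2}}.$$
\end{lemma}

\begin{proof} Write $c=e+e'$.  If $f$ is the normal of a facet not containing the cusp $c$, then $c\cdot f=e\cdot f+e'\cdot f$ is positive.  By (R1), it follows that $c\cdot f\geq 1$.  If $c'$ represents another cusp, then $c\cdot c'=e\cdot c'+e'\cdot c'$ is positive.  By what was just shown, each of the two terms is $0$ or at least $1$.  So $c\cdot c'\geq 1$, and by (\ref{twocusps}) the horoballs $B_c$ and $B_{c'}$ are disjoint.

Use the upper half-space model with the cusp $c$ at infinity, scaled so that $x\cdot c=1/h$ where $h$ is the height of $x$.  Then $B_c$ is the region $h>\sqrt2$.  If $e$ is the normal of a vertical facet, then for $x\in P$ the number $x\cdot e$ is the Euclidean distance from $x$ to the supporting hyperplane, divided by $h$.  So two parallel facets whose normals sum to $ac$ are at Euclidean distance $a$, and $a\geq 1$ by the choice of $c$.  A facet with normal $f$ which is not vertical lies on a hemisphere.  The minimum of $x\cdot c$ on this hemisphere is $c\cdot f\geq 1$, so its radius is at most $1$.

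Therefore $B_c\cap P$ is the whole region $h>\sqrt 2$ above a box whose sides all have length at least $1$.  Its volume is at least $\int_{\sqrt2}^\infty h^{-d-1}\,dh$, which is the stated bound.

It also follows that $B_c$ is the union of the images of $B_c\cap P$ under the group generated by reflections in the vertical facets.  Since $P$ is a fundamental domain for $\Gamma$, the only image of $B_c$ which meets the interior of $P$ is $B_c$ itself.  If two distinct horoballs of the family overlapped, then some image of the overlap would meet the interior of $P$.  This is impossible, as the $B_c$ are disjoint.
\end{proof}

Place mutually tangent horoballs symmetrically at the vertices of a regular ideal simplex in $\HH^n$, and let $\delta_n$ be the fraction of the volume of the simplex which they cover.  B\"or\"oczky \cite{Bor} proved that $\delta_n$ bounds the density of any horoball packing in each of its Dirichlet cells.  The form needed here is the following (see \cite{Kel}):

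\begin{boroczky} Disjoint embedded horoball neighborhoods of the cusps of a finite volume hyperbolic $n$--manifold $M$ have total volume at most $\delta_n\vol(M)$.
\end{boroczky}

A simple estimate of $\delta_n$ will be enough.  Let
$$\mu_d=\frac{1}{(d+1)(d+2)}\sum_{j=1}^d\frac{j(d-j+1)}{j+1}.$$

\begin{lemma}\label{density} $\delta_n\leq(1-\mu_d)^{d/2}$.
\end{lemma}

\begin{proof} Put one vertex of the ideal simplex at infinity, and the others at the vertices of a regular Euclidean $d$--simplex $T$ with edges of length $1$.  The horoball at infinity is the region $h>1$.  The bisectors between pairs of horoballs cut the ideal simplex into $n+1$ congruent parts.  The part containing the vertex at infinity is the region lying over $T$ and above the unit hemispheres centered at the vertices of $T$.  If $\rho(u)$ is the distance from $u\in T$ to the nearest vertex, then this region is given by $h^2\geq 1-\rho(u)^2$.  Therefore $1/\delta_n$ is the mean over $T$ of $(1-\rho^2)^{-d/2}$.  By Jensen's inequality, it suffices to show that the mean of $\rho^2$ is $\mu_d$.

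By symmetry the mean may be taken over one simplex of the barycentric subdivision of $T$.  Let its vertices be $p_0,\dots,p_d$, where $p_j$ is the center of a face of dimension $j$ and $p_0$ is the origin.  On this simplex $\rho(u)=|u|$, and the Euclidean inner product of $p_j$ and $p_k$ is $\frac{j}{2(j+1)}$ for $j\leq k$.  If $\lambda_0,\dots,\lambda_d$ are the barycentric coordinates, then the mean of $\lambda_j\lambda_k$ is $\frac{1}{(d+1)(d+2)}$ for $j\neq k$ and twice this for $j=k$.  So the mean of $|u|^2$ is
$$\frac{1}{(d+1)(d+2)}\sum_{j=1}^d\frac{j}{2(j+1)}\bigl(2+2(d-j)\bigr)=\mu_d.$$
\end{proof}

\begin{theorem}\label{percusp} Every polytope $P$ of dimension $n\geq 3$ satisfies
$$\vol(P)\geq b_n\,C(P),\qquad\text{where}\quad b_n=\frac{1}{d\,(2-2\mu_d)^{d/2}}.$$
\end{theorem}

\begin{proof} By Selberg's lemma, $\Gamma$ has a torsion free subgroup of some finite index $j$.  The quotient manifold has volume $j\vol(P)$.  By Lemma \ref{horoballs}, it has disjoint embedded cusp neighborhoods of total volume at least $j\,C(P)/(d\,2^{d/2})$.  Now apply B\"or\"oczky's Theorem and Lemma \ref{density}.
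\end{proof}

The values of $b_n$ are recorded in Table \ref{tab:bounds}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|c|l||r|r|r|}
\hline
$n$&$\mu_{n-1}$&$b_n$&$C$&$b_nC$&$\vol(P^n)$\\
\hline
4&$43/240$&0.15847...&6&0.950...&0.822...\\
5&$21/100$&0.10014...&13&1.301...&1.051...\\
6&$197/840$&0.06896...&35&2.413...&2.067...\\
7&$499/1960$&0.05030...&159&7.997...&7.911...\\
8&$5471/20160$&0.03824...&3356&128.3...&126.1...\\
\hline
\end{tabular}
\end{center}
\caption{The volume per cusp, and numbers of cusps which force a volume larger than that of $P^n$.}
\label{tab:bounds}
\end{table}

\section{Conclusion}

For $5\leq n\leq 8$, Theorems \ref{low} and \ref{eight} show that a nonstandard polytope has at least the number of cusps listed in Table \ref{tab:bounds}, and Theorem \ref{percusp} turns these cusps into volume.  This leads to the main result:

\begin{theorem}\label{smallest} Let $P$ be a right-angled polytope of finite volume in $\HH^n$, $4\leq n\leq 8$.  Then $\vol(P)\geq\vol(P^n)$, with equality only if $P$ is isometric to $P^n$.  Thus the smallest volumes in dimensions $4,5,6,7,8$ are
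$$\frac{\pi^2}{12},\qquad \frac{7\zeta(3)}{8},\qquad \frac{\pi^3}{15},\qquad 8L(4),\qquad \frac{136\pi^4}{105}.$$
\end{theorem}

\begin{proof} Suppose that $P$ is nonstandard.  If $n\geq 5$, then $\vol(P)>\vol(P^n)$ by Theorems \ref{low}, \ref{eight} and \ref{percusp} and Table \ref{tab:bounds}.  If $n=4$ and $C\geq 6$, then Theorem \ref{percusp} gives the same conclusion.

Suppose then that $n=4$ and $C\leq 5$.  By the Gauss--Bonnet formula, $\vol(P)=\frac{4\pi^2}{3}\chi$, where
$$\chi=1-\frac N2+\frac{a_2}{4}-\frac{a_1}{8}+\frac{V}{16}$$
is the Euler characteristic of the reflection group of $P$.  By Lemma \ref{euler}(2) and Theorem \ref{low}(2),
$$16\chi=16-4N+V+4C\geq 16+N-5C\geq 16+11-25=2.$$
Therefore $\vol(P)\geq\frac{\pi^2}{6}=2\vol(P^4)$.
\end{proof}

\begin{theorem}\label{fewest} Let $P$ be a right-angled polytope of finite volume in $\HH^n$, $3\leq n\leq 8$, which is not isometric to $P^n$.  Then $P$ has strictly more faces of dimension $k$ than $P^n$ for every $k$ with $1\leq k\leq n-1$.  If $n\geq 5$, then $P$ also has strictly more cusps than $P^n$.
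\end{theorem}

\begin{proof} The claims about facets and cusps are contained in Theorems \ref{low} and \ref{eight}.  Let $1\leq k\leq n-2$.  Every facet $F$ satisfies $a_k(F)\geq a_k(P^{n-1})$, by induction on $n$ and because a polygon has at least three sides.  By (R2),
$$(n-k)\,a_k(P)=\sum_F a_k(F)>N_n\,a_k(P^{n-1})=(n-k)\,a_k(P^n).$$
\end{proof}

Finally, the estimates also control the volumes of large polytopes.  The polytope $P^n$ shows that none of the constants $\eta_n$ below could be taken larger than $1$.

\begin{corollary}\label{linear} If $P$ is a right-angled polytope of finite volume in $\HH^n$, $5\leq n\leq 8$, then
$$\frac{\vol(P)}{\vol(P^n)}\geq\eta_n\,\frac{C(P)}{C(P^n)}\geq\eta_n\,\frac{N(P)}{N(P^n)},$$
where $\eta_5=0.95$, $\eta_6=0.9$, $\eta_7=0.8$ and $\eta_8=0.65$.
\end{corollary}

\begin{proof} The first inequality is Theorem \ref{percusp}, since $b_nC_n\geq\eta_n\vol(P^n)$ by Tables \ref{tab:standard} and \ref{tab:bounds}.  If $n=5$, then $N\geq 16$, so Lemma \ref{euler}(3) gives $C\geq\frac57(N-2)\geq\frac{10}{16}N$.  If $n\geq 6$, then Lemma \ref{count}(3) and Theorem \ref{fewest} give $2(n-1)C\geq C_{n-1}N$, and equality holds for $P^n$.  This proves the second inequality.
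\end{proof}

\end{document}
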